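\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A short proof of instability of peakons]{\bf A short proof of instability of peakons \\ in the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Natali and Pelinovsky proved that the $H^1$-stable peakons of the Camassa--Holm equation are unstable under piecewise $C^1$ perturbations. We give a short proof which needs neither the orbital stability theorem nor an equation for the perturbation. One differential inequality at the peak, a form of Brandolese's breaking criterion, shows that the profile $e^{-\lambda|x|}$ breaks in finite time for every $\lambda>1$. We also recover the exact $H^1$ growth in the linearized equation by reducing it to pure transport.
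\end{abstract}

\maketitle

\section{Introduction}

We consider the Camassa--Holm (CH) equation \cite{CH} on the line, written as
\begin{equation}
\label{CH}
u_t+uu_x+Q[u]=0,\quad x\in\R,
\end{equation}
where $\varphi(x):=e^{-|x|}$ and
\[
P[u]:=\frac12\,\varphi\ast\Big(u^2+\frac12u_x^2\Big),\qquad
Q[u]:=\frac12\,\varphi'\ast\Big(u^2+\frac12u_x^2\Big).
\]
The travelling wave $u(t,x)=\varphi(x-t)$ is the {\em peakon} of unit speed. Its piecewise $C^1$ perturbations are taken from
\[
C^1_0:=\{f\in C(\R)\cap C^1((-\infty,0])\cap C^1([0,\infty)):\quad f,f'\in L^\infty(\R)\}.
\]
The space $Y:=H^1\cap C^1_0$ is complete in the norm $\|f\|_Y:=\|f\|_{H^1}+\|f'\|_{L^\infty}$, where $\|f\|_{H^1}^2=\int(f^2+f_x^2)\,dx$. A {\em peak} is a point at which the derivative jumps down.

The Cauchy problem in $H^1$ was solved by Bressan and Constantin \cite{BC}, and uniqueness is due to Bressan, Chen, and Zhang \cite{BCZ}. Following Section 2 of \cite{BCZ}, a {\em solution} on $[0,\tau]$ is a H\"older continuous function on $[0,\tau]\times\R$ such that $u(t,\cdot)\in H^1$ for all $t$, the map $t\mapsto u(t,\cdot)\in L^2$ is Lipschitz, and (\ref{CH}) holds in $L^2$ for almost all $t$. It is {\em conservative} if
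\begin{equation}
\label{balance}
(u_x^2)_t+(uu_x^2)_x=2(u^2-P[u])u_x
\end{equation}
holds weakly, with the initial value $(u_0')^2$. The next theorem defines the solution whose stability is in question. It is the only result on the CH equation that we use without proof.

\begin{theorem}[\cite{BC,BCZ}]
\label{theorem-BC}
Each $u_0\in H^1$ generates exactly one global conservative solution of (\ref{CH}). This solution satisfies $\|u(t,\cdot)\|_{H^1}\le\|u_0\|_{H^1}$ for all $t\ge0$.
\end{theorem}

Constantin and Strauss \cite{CS} showed that the peakon is orbitally stable in $H^1$. Natali and Pelinovsky \cite{NP} found that it is nevertheless unstable in two senses, and our purpose is to give short proofs of both results. The first concerns the linearization of (\ref{CH}) in the frame of the peakon,
\begin{equation}
\label{lin}
v_t+(\varphi-1)v_x+\varphi'v+\varphi'\ast\Big(\varphi v+\frac12\varphi'v_x\Big)=0,\quad x\ne0.
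\end{equation}

\begin{theorem}
\label{theorem-linear}
Let $v_0\in H^1$ and $v_0(0)=0$. Equation (\ref{lin}) has exactly one solution $v\in C([0,\infty),H^1)$ with $v(0,\cdot)=v_0$. For all $t>0$, we have $v(t,0)=0$ and
\begin{equation}
\label{growth}
\|v(t,\cdot)\|^2_{H^1(\R^\pm)}=\|v_0\|^2_{H^1(\R^\pm)}
+2(e^{\pm t}-1)\int_{\R^\pm}\varphi\Big(v_0^2+\frac12(v_0')^2\Big)dx.
\end{equation}
\end{theorem}

The second and principal result is the nonlinear instability. We obtain it together with breaking in finite time.

\begin{theorem}
\label{theorem-nonlinear}
Let $\delta>0$. There are $u_0\in H^1\cap C^1_0$ with
\begin{equation}
\label{initial}
\|u_0-\varphi\|_{H^1}+\|u_0'-\varphi'\|_{L^\infty}<\delta,
\end{equation}
a finite $T>0$, and $\xi\in C^1([0,T))$ with the following properties. For each $t\in[0,T)$, the global conservative solution $u$ starting from $u_0$ has a peak at $\xi(t)$ and satisfies $u(t,\cdot+\xi(t))\in H^1\cap C^1_0$. The norm $\|u_x(t,\cdot)\|_{L^\infty}$ is unbounded on $[0,T)$. In particular,
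\begin{equation}
\label{final}
\|u_x(t_0,\cdot)-\varphi'(\cdot-\xi(t_0))\|_{L^\infty}>1\quad\mbox{for some } t_0\in(0,T).
\end{equation}
\end{theorem}

The proof of (\ref{final}) in \cite{NP} is perturbative. The solution is split into a moving peakon and a remainder $v$, a law of motion is derived for the peak, and the linear part of the equation for $v$ is simplified. The sum $v+v_x$ is then followed on the right side of the peak. Its equation contains a quadratic term of the wrong sign, which is controlled by the quantitative stability theorem of \cite{CS}. The perturbative scheme was carried over to peaked periodic waves in \cite{MP} and to the Novikov equation in \cite{CP}. Those two papers also prove breaking for their problems.

We follow $u_x+|u|$ at the same place, for the full solution. No term then has to be small, so the splitting, the linearization, and the stability theorem are all unnecessary. The law of motion of the peak comes with the construction of the solution.

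This idea belongs to the theory of wave breaking for smooth solutions. Lemma \ref{lem-square} below is the convolution estimate of Constantin and Escher \cite{CE}, and the quantities $u\pm u_x$ were used by McKean \cite{McKean}. Brandolese \cite{Br} proved that $u_0\in H^s$, $s>\frac32$, breaks if $u_0'+|u_0|$ is negative somewhere; see \cite{LYY} for recent extensions. His theorem does not apply here, because no $C^1$ function satisfies (\ref{initial}) with $\delta\le1$. We prove his criterion at a peak, with the single inequality (\ref{riccati}) in place of his two Lyapunov functions and the subsequent energy argument. The piecewise $C^1$ solution is built by the Lagrangian contraction argument of de Lellis, Kappeler, and Topalov \cite{DKT} and of Linares, Ponce, and Sideris \cite{LPS}. We need only its existence part, which we prove in full.

For the linearized equation, we start from the same reduced form (\ref{reduced}) as \cite{NP}. There, $v$ and its primitive $w$ are computed one after the other and inserted into the norms. We observe that $v+w$ is constant along characteristics, so that (\ref{growth}) is a change of variables.

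Section 2 contains Lemma \ref{lem-square} and the proof of Theorem \ref{theorem-linear}. Section 3 contains the proof of Theorem \ref{theorem-nonlinear} and uses nothing from Section 2 except Lemma \ref{lem-square}. Section 4 closes with brief comments.

\section{Linearized evolution as pure transport}

Both proofs use the following completion of a square.

\begin{lemma}
\label{lem-square}
If $f\in H^1$ and $x\in\R$, then
\begin{equation}
\label{square}
\int_{\pm(y-x)>0}e^{-|x-y|}\Big(f^2+\frac12f_y^2\Big)dy
=\frac12f(x)^2+\frac12\int_{\pm(y-x)>0}e^{-|x-y|}(f\pm f_y)^2dy.
\end{equation}
Consequently, $|Q[f]|\le P[f]-\frac12f^2$ on $\R$.
\end{lemma}

\begin{proof}
Expand the square and integrate the term $\pm(f^2)_y$ by parts. The inequality follows because the left side of (\ref{square}) is $P[f](x)\pm Q[f](x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-linear}]
A solution in $C([0,\infty),H^1)$ is $C^1$ in time with values in $L^2$, by (\ref{lin}). Put $w(t,x):=\int_0^xv(t,y)\,dy$. For $x>0$, the convolution in (\ref{lin}) equals
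\[
-\frac{e^x}{2}\int_x^\infty(e^{-2y}v)_y\,dy
-e^{-x}\int_0^x\Big(v-\frac12v_y\Big)dy
-\frac{e^{-x}}{2}\int_{-\infty}^0(e^{2y}v)_y\,dy,
\]
which is $e^{-x}[v-w-v(t,0)]$. Since (\ref{lin}) is invariant under $(t,x)\mapsto(-t,-x)$, it is equivalent to
\begin{equation}
\label{reduced}
v_t=(1-\varphi)v_x+\varphi w\pm\varphi\,v(t,0),\quad\pm x>0.
\end{equation}
Fix $t$ and let $V:=\int_0^tv(t',\cdot)\,dt'\in H^1$. Integrating (\ref{reduced}) in time shows that $(1-\varphi)V_x$ has the limits $v(t,0)\mp V(0)$ as $x\to0^\pm$. Both vanish, because $V_x\in L^2$ and $1-\varphi(x)\sim|x|$. Hence every solution satisfies $v(t,0)=0$, and the two half-lines decouple. By the same symmetry, it suffices to solve (\ref{reduced}) in $H^1_0(\R^+)$ for both signs of $t$ and to prove (\ref{growth}) with the upper sign.

The map $v\mapsto h:=v+w$ is a bijection from $H^1_0(\R^+)$ onto $\{h: h(0)=0,\ h_x\in L^2(\R^+)\}$, with the inverse $v=\int_0^xe^{y-x}h_y\,dy$. Moreover,
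\[
\|h_x\|_{L^2(\R^+)}^2=\int_0^\infty(v+v_x)^2dx=\|v\|^2_{H^1(\R^+)}.
\]
The same map is bounded and injective on $L^2(0,R)$ for each $R>0$, so applying it to (\ref{reduced}) gives an equivalent equation. The primitive of $(1-\varphi)v_x+\varphi w$ vanishing at $0$ is $(1-\varphi)v-\varphi w$, and therefore this equation is
\[
h_t=(1-e^{-x})h_x,\quad x>0.
\]
It says that $h$ is constant on the curves $e^t(e^x-1)=\mathrm{const}$. Its only solution is thus
\[
h(t,x)=h_0(s),\qquad e^s-1=e^t(e^x-1),
\]
where $h_0:=h(0,\cdot)$. The Jacobian $s_x=1+(e^t-1)e^{-s}$ lies between $1$ and $e^t$. Hence $h_x=h_0'(s)s_x$ is continuous in $t$ with values in $L^2(\R^+)$, as is seen by approximating $h_0'$ with continuous functions of compact support. This proves existence and uniqueness. Finally,
\[
\|v(t,\cdot)\|^2_{H^1(\R^+)}=\int_0^\infty h_0'(s)^2s_x\,ds
=\|v_0\|^2_{H^1(\R^+)}+(e^t-1)\int_0^\infty e^{-s}(v_0+v_0')^2ds,
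\]
and (\ref{square}) at $x=0$ turns this into (\ref{growth}).
\end{proof}

\section{Nonlinear evolution at the peak}

We first show that the solution stays piecewise $C^1$ while its slope is bounded, and we find the equations for its height and slopes at the distinguished point.

\begin{lemma}
\label{lem-flow}
Let $u$ be the global conservative solution with $u_0\in Y$. There are $T\in(0,\infty]$ and $\xi\in C^1([0,T))$ with $\xi(0)=0$ such that $u(t,\cdot+\xi(t))\in Y$ for $t\in[0,T)$. The functions $a(t):=u(t,\xi(t))$ and $b_\pm(t):=u_x(t,\xi(t)^\pm)$ are $C^1$ on $[0,T)$ and satisfy
\begin{equation}
\label{peak}
\frac{da}{dt}=-Q[u](t,\xi(t)),\qquad
\frac{db_\pm}{dt}=a^2-\frac12b_\pm^2-P[u](t,\xi(t)).
\end{equation}
If $T<\infty$, then $\|u_x(t,\cdot)\|_{L^\infty}$ is unbounded on $[0,T)$.
\end{lemma}

\begin{proof}
We solve for the characteristics $X(t,s)$ and their velocities $U(t,s)$ from
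\begin{equation}
\label{ode}
X_t=U,\quad U_t=-Q,\qquad X(0,s)=s,\quad U(0,s)=u_0(s).
\end{equation}
Here $P$ and $Q$ are defined in terms of $(X,U)$ by
\[
(P\pm Q)(s):=\int_{\pm(\sigma-s)>0}e^{-|X(s)-X(\sigma)|}q(\sigma)\,d\sigma,
\qquad q:=U^2X_s+\frac{U_s^2}{2X_s}.
\]
For increasing $X$, differentiation in $s\neq0$ gives
\begin{equation}
\label{PQ}
P_s=QX_s,\qquad Q_s=PX_s-q.
\end{equation}

Consider the ball $\|X-s\|_Y\le\frac12$, $\|U-u_0\|_Y\le\frac12$. On this ball $\frac12\le X_s\le\frac32$, so $q$ is a bounded Lipschitz function of $(X,U)$ with values in $L^2\cap L^\infty$. The kernel $e^{-|X(s)-X(\sigma)|}$ is at most $e^{-|s-\sigma|/2}$, and it changes by at most $2\|X-\tilde X\|_{L^\infty}e^{-|s-\sigma|/2}$ when $X$ is replaced by $\tilde X$. By Young's inequality, $P$ and $Q$ are bounded and Lipschitz with values in $L^2\cap L^\infty$. By (\ref{PQ}), $Q$ is then bounded and Lipschitz with values in $Y$. Picard's theorem gives a solution $(X-s,U)\in C^1([0,\tau],Y\times Y)$ of (\ref{ode}) in the ball, where $\tau>0$ is a non-increasing function of $\|u_0\|_Y$.

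Each $X(t,\cdot)$ is a bi-Lipschitz bijection of $\R$, of class $C^1$ on both closed half-lines. Define
\[
\tilde u(t,X(t,s)):=U(t,s),\qquad\xi(t):=X(t,0),\qquad S:=U_s/X_s=\tilde u_x(t,X).
\]
Then $\tilde u$ is bounded and Lipschitz on $[0,\tau]\times\R$, and $\tilde u(t,\cdot+\xi(t))$ is bounded in $Y$. The substitution $y=X(t,\sigma)$ shows that $P=P[\tilde u](t,X)$ and $Q=Q[\tilde u](t,X)$. Thus $U_t=-Q$ is equation (\ref{CH}) for $x\ne\xi(t)$. In particular, $\tilde u_t$ is bounded in $L^2$, and $\tilde u$ is a solution on $[0,\tau]$. From $X_{st}=SX_s$ and $U_{st}=q-PX_s=(U^2+\frac12S^2-P)X_s$ we get
\begin{equation}
\label{slope}
S_t=U^2-\frac12S^2-P,\qquad(S^2X_s)_t=2(U^2-P)SX_s.
\end{equation}
Integrating the second identity against $\psi(t,X(t,s))$, where $\psi\in C^1_c(\R^2)$, and using $dx=X_s\,ds$ gives the weak form of (\ref{balance}) on $[0,\tau]$. Extend $\tilde u$ past $\tau$ by the conservative solution starting from $\tilde u(\tau,\cdot)$. The boundary terms at $t=\tau$ cancel, so the extension is a global conservative solution, and $\tilde u=u$ by Theorem \ref{theorem-BC}. Evaluating (\ref{ode}) and (\ref{slope}) at $s=0^\pm$ gives (\ref{peak}) on $[0,\tau]$.

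Now repeat the construction from $u(\tau,\cdot+\xi(\tau))\in Y$, and so on, and let $T$ be the sum of the time steps. The $H^1$ norm stays bounded by Theorem \ref{theorem-BC}. If $\|u_x(t,\cdot)\|_{L^\infty}$ is also bounded on $[0,T)$, then the steps have a positive lower bound, and $T=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem-nonlinear}]
Take $u_0(x)=e^{-\lambda|x|}$ with $1<\lambda\le2$. Since
\[
|u_0-\varphi|+|u_0'-\varphi'|\le(\lambda-1)(1+3|x|)e^{-|x|},\quad x\neq0,
\]
the bound (\ref{initial}) holds when $\lambda$ is close to $1$. Apply Lemma \ref{lem-flow}, with $a(0)=1$ and $b_\pm(0)=\mp\lambda$. By (\ref{peak}), the jump $J:=b_--b_+$ solves $J'=-\frac12(b_-+b_+)J$. It therefore stays positive, so $\xi(t)$ is a peak for all $t\in[0,T)$.

The function $Z:=b_++|a|$ is locally Lipschitz, and $Z(0)=1-\lambda<0$. By (\ref{peak}) and Lemma \ref{lem-square}, for almost every $t\in(0,T)$,
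\begin{equation}
\label{riccati}
Z'\le a^2-\frac12b_+^2-\big(P[u]-|Q[u]|\big)(t,\xi(t))
\le\frac12(a^2-b_+^2)=|a|Z-\frac12Z^2.
\end{equation}
Since $Z'\le|a|Z$, the function $Z$ stays negative. Then (\ref{riccati}) gives $(1/Z)'\ge\frac12$, so that
\[
0>\frac1{Z(t)}\ge\frac t2-\frac1{\lambda-1},\quad t\in[0,T).
\]
Hence $T\le2/(\lambda-1)$, and $\|u_x(t,\cdot)\|_{L^\infty}$ is unbounded on $[0,T)$ by Lemma \ref{lem-flow}. As $|\varphi'|\le1$, the bound (\ref{final}) holds at any $t_0\in(0,T)$ at which this norm exceeds $2$.
\end{proof}

The two remarks below are not needed for the proof.

\begin{remark}
The same argument gives $T<\infty$ for every $u_0\in Y$ with $u_0'(0^+)+|u_0(0)|<0$. For $u_0=\varphi+v_0$ with $v_0(0)>-1$, this condition reads $v_0(0)+v_0'(0^+)<0$. It covers the perturbations used in \cite{NP}, with no restriction on their $H^1$ norm. It also covers $v_0=\varepsilon\psi$ for all $\varepsilon>0$ and any $\psi\in C_c^\infty(\R)$ with $\psi(0)=0>\psi'(0)$.
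\end{remark}

\begin{remark}
For $u_0=e^{-\lambda|x|}$, the peak $\xi(t)$ is also the unique point of maximum of $u(t,\cdot)$, so it is the translation used in \cite{CS}. Indeed, on each time step, $S$ is $C^1$ in $s\ne0$ by the first equation in (\ref{slope}). By (\ref{ode}), (\ref{PQ}), and (\ref{slope}), the quantity
\[
(u-u_{xx})(t,X)X_s^2=UX_s^2-S_sX_s
\]
does not depend on $t$. Thus the inequality $u_{xx}>u$ persists for $x\ne\xi(t)$, and it excludes a positive maximum there. On the other hand, $u(t,\cdot)\in H^1$ does attain a positive maximum. This is because $u_t=-(\frac12u^2+P[u])_x$ with the flux bounded in $W^{1,1}$, so that $\int_\R u\,dx=2/\lambda>0$.
\end{remark}

\section{Conclusion}

Both instabilities of the peakon are governed by the sum of the height and the slope to the right of the peak. In the linearized equation, this sum is the derivative of a transported function, and it grows because the characteristics converge to the peak. In the CH equation, it obeys the Riccati inequality (\ref{riccati}), in which the nonlocal terms have a favorable sign however large the perturbation is. This is why the $H^1$ stability of the peakon plays no role in the proof of its instability.

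Brandolese's criterion also holds on the circle \cite{Br}, so we expect that the periodic result of \cite{MP} can be shortened in the same way. It would be interesting to know whether orbital stability can also be dispensed with for the Novikov peakons of \cite{CP}.

\end{document}
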